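# The Strong Coupling from Inclusive DIS without a PDF Parametrisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extraction of $\alpha_s$ from the proton structure function $F_2$ is analysed at LO, NLO and NNLO, with the parton distribution functions (PDFs) left as arbitrary functions. If the data extend to $x=1$, the PDFs can be eliminated exactly. The resulting sum rules give confidence intervals which have exact coverage, shrink as the inverse square root of the luminosity, and are asymptotically optimal. Six generic values of $Q^2$ suffice, or seven if an arbitrary $1/Q^2$ term is allowed. For a short range $T$ in $\ln Q^2$ the optimal error is found in closed form and scales as $T^{-3}$. If data at finitely many $Q^2$ values stop below $x=1$, the Fisher information on $\alpha_s$ is zero, although a power law is recovered when $Q^2$ is measured continuously. The results are analytic, and no new value of $\alpha_s$ is extracted.

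## 1. Introduction

The combined H1 and ZEUS cross sections for deep inelastic scattering (DIS) cover Bjorken $x$ up to $0.65$ and are the input to the HERAPDF2.0 fits [1,2]. In these fits the inclusive data alone constrain $\alpha_s$ poorly, because it is correlated with the gluon PDF. Adding jet data gave $\alpha_s(M_Z^2)=0.1184\pm0.0016$ at NLO, before scale uncertainties [1]. The later NNLO value is $0.1156\pm0.0011(\text{exp})\,{}^{+0.0001}_{-0.0002}(\text{model/param})\pm0.0029(\text{scale})$ [3]. Global fits now reach about $\pm0.001$ [4], and errors of $0.0003$ to $0.0005$ are projected for inclusive data from future colliders [5].

All of these numbers rest on a parametrisation of the PDFs. In HERAPDF its effect is estimated by adding parameters one at a time, and in the projections it is expected to be very small.

There is a long history of attempts to avoid this step. PDFs can be eliminated from the evolution equations in favour of structure functions [6], most recently in $x$ space [7]. The closest determination of $\alpha_s$ is that of Forte, Latorre, Magnea and Piccione [8]. It uses the non-singlet structure function, and hence deuterium data, together with a truncated system of moments and a neural-network interpolation. Hänninen [9] treats the PDFs as a functional inverse problem with $\alpha_s$ known. Zhu et al. [10] have introduced semiparametric one-step estimators for physics parameters fitted together with PDFs. To my knowledge, none of this work establishes what precision on $\alpha_s$ is possible from a proton target when quarks and gluon are completely free.

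That question is answered here, and a method which attains the best precision is constructed. The improvement over [1–5] is that the parametrisation uncertainty is removed rather than estimated, with no jet data and no hadronisation corrections. It is an improvement of method only. No fit has been performed, and missing higher orders are not addressed.

The framework is fixed-order DGLAP evolution in the $\overline{\rm MS}$ scheme, with $n_f\le5$ massless flavours and photon exchange. Write $\xi=\ln(1/x)$, $t=\ln Q^2$, $\lambda=\ln\Lambda^2$ and $F=F_2/x$. The coupling $a=\alpha_s/4\pi$ obeys $da/dt=-\beta_0a^2-\dots$ and depends only on $t-\lambda$. An error $\delta\lambda$ corresponds to $\delta\alpha_s(M_Z^2)\simeq0.009\,\delta\lambda$.

The Mellin transform $\tilde f(N)=\int_0^\infty e^{-N\xi}f\,d\xi$ turns convolutions in $\xi$, written $*$, into products. With charge factors absorbed, $F$ depends on the three inputs $f=(q_{ns},\Sigma,g)$ at a scale $t_0$ below all the data:

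$$\tilde F(N,t)=c(N,a)\,E(N;t,t_0)\,\tilde f(N)\equiv M(N,t)\,\tilde f(N),\qquad \partial_tE=\gamma(N,a)E .\tag{1}$$

Here $E(N;t_0,t_0)=1$. A higher-twist term, that is an arbitrary function of $x$ divided by $Q^2$, may be added as a fourth input with entry $e^{-t}$ in $M$. The number of inputs is thus $r=3$ or $r=4$.

Three properties of the coefficient functions $c$ and anomalous dimensions $\gamma$ are used. Through NNLO they can be read off from the expressions in harmonic sums [11]. Everything below also holds at any higher order which shares them.

- **(P1)** The entries are polynomials in $a$. Their coefficients are meromorphic in $N$, have poles of bounded order at integers $N\le1$ only, and are polynomially bounded away from these poles. For $|\arg N|\le\pi-\delta$ they have asymptotic expansions in $N^{-k}\ln^lN$ with $k\ge0$, and $\gamma=-A\ln N+O(1)$ with $A$ diagonal and positive.
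- **(P2)** The $\ell$-loop term of $\gamma_{ns}$ has a pole at $N=0$ of order exactly $2\ell-1$, and $c_{ns}\not\equiv0$.
- **(P3)** At LO, $c=(1,1,0)$ and $\gamma_{ns}=\gamma_{qq}$. For real $N>1$, $\gamma_{qg}$ and $\gamma_{gq}$ are positive, and at large $N$ they behave as constants times $1/N$. Also $\gamma_{qq}\simeq-4C_F\ln N$ and $\gamma_{gg}\simeq-4C_A\ln N$. A factor $a$ is removed from these LO entries.

A function which is holomorphic and polynomially bounded in a right half-plane is the transform of a distribution supported in $\xi\ge0$. The same letter is used for a kernel and its transform. Call the kernel *regular* if its transform has these properties in every sector $|\arg(N-2)|\le\pi-\delta$.

By (P1) and Gronwall's inequality, $E$ is bounded in such a sector for $t\ge t_0$, and $E^{-1}$ is polynomially bounded. Hence $M$ and its derivatives in $t$ and $\lambda$ are regular and grow at most as a power of $\ln|N|$.

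Bending the inversion contour to the left shows that a regular kernel is holomorphic for ${\rm Re}\,\xi>0$. The support of a non-zero regular kernel $K$ therefore starts at $\xi=0$. The Titchmarsh theorem [12] states that, for distributions with supports bounded below, the lower ends of the supports add under convolution. For any such distribution $u$ it follows that

$$K*u=0\ \text{ for }\xi<b\quad\Longrightarrow\quad u=0\ \text{ for }\xi<b .\tag{2}$$

## 2. The parametrisation-free fit and its variations

Suppose that $F_2$ is measured at distinct scales $t_1,\dots,t_m$ for $x_0<x<x_1$, that is for $\xi_1<\xi<\xi_0$. The data are

$$\mu=F+\varepsilon n ,\qquad F\in\mathcal H=L^2(\xi_1,\xi_0)^m .$$

The noise $n$ is Gaussian. Its covariance operator $C$ is bounded with bounded inverse, and may include correlated systematic errors. For statistical errors, $\varepsilon$ is proportional to the inverse square root of the luminosity. The plain $L^2$ pairing is written $(\cdot,\cdot)$, and $\|u\|^2=(u,C^{-1}u)$.

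The true parameter is $\lambda_0$. The true input is taken to satisfy $\tilde f=O(|N|^{-4})$ in a right half-plane, as do forms which vanish like $(1-x)^3$ or faster. An input is *admissible* if the PDFs are non-negative and obey the momentum and valence sum rules. Where admissibility is discussed, the true input is admissible, with $u,\bar u,d,\bar d$ and $g$ continuous and strictly positive for $x<1$.

Let $V_\lambda\subset\mathcal H$ be the closure of the predictions $M*\eta$ with $\eta\in C_c^\infty(0,\infty)^r$, where $M$ now has one row for each scale. Every prediction which is square-integrable for $\xi<\xi_0$ lies in $V_\lambda$, as is seen by smoothing its input.

Changing $\lambda$ is equivalent to shifting $t$ and $t_0$ together, so $\partial_\lambda M=-\partial_tM+M\gamma(t_0)$ for the leading-twist entries. Modulo $V\equiv V_{\lambda_0}$, the derivative $\partial_\lambda F$ is therefore minus the slope $s=\partial_tF$. The Fisher information on $\lambda$ which survives when the PDFs are free is $I/\varepsilon^2$, where

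$$I=\min_{v\in V}\|s-v\|^2=\min_{v\in V}\|\partial_\lambda F-v\|^2 .\tag{3}$$

Consider first data which reach $x_1=1$. For each set $J$ of $r+1$ scales, let $D_J$ be the row vector of signed $r\times r$ minors of these rows of $M$, with zeros at the other scales. Then $D_JM=0$, since this is the expansion of a determinant with a repeated column.

Choose functions $\psi_J\in C_c^\infty(-\infty,\xi_0)$ and define smooth weights $\phi_\lambda$ and a statistic $Z$ by

$$(\phi_\lambda,u)=\sum_J\int\psi_J\,(D_J*u)\,d\xi,\qquad Z(\lambda)=\frac{(\phi_\lambda,\mu)}{\varepsilon\,(\phi_\lambda,C\phi_\lambda)^{1/2}} .\tag{4}$$

The weights involve no data below $x_0$. Inverting a test of this kind follows the idea of Anderson and Rubin [13]. Below, $\Phi$ is the normal distribution function and $\Phi(z_P)=1-P$.

**Result 1.** *Let $x_1=1$, and let $M$ have rank $r<m$.*

*(a) A vector $u\in\mathcal H$ lies in $V_\lambda$ if and only if $D_J*u=0$ for $\xi<\xi_0$ and all $J$.*

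*(b) At the true $\lambda$, $Z$ is standard normal whatever the input. The set $\{\lambda:|Z(\lambda)|\le z_{P/2}\}$ therefore has coverage exactly $1-P$.*

*(c) If $I>0$, then for any $\delta>0$ the $\psi_J$ can be chosen as follows. Within a fixed neighbourhood of $\lambda_0$, the set in (b) has half-length $z_{P/2}\,\sigma\varepsilon\,(1+o(1))$ in probability as $\varepsilon\to0$, with $\sigma\le(1+\delta)I^{-1/2}$.*

*(d) No test which has level $P$ for all admissible inputs can exclude $\lambda_0+w\varepsilon$ with limiting probability above $\Phi(|w|\sqrt I-z_P)$. The one-sided test based on $Z$ achieves $\Phi(|w|/\sigma-z_P)$.*

*Proof.* The relations in (a) hold for predictions because $D_JM=0$, and on $V_\lambda$ by continuity. This also proves (b).

For the converse, let $u$ satisfy the relations, and let $\Delta\not\equiv0$ be the minor formed from a set $J_0$ of $r$ rows. The relations with $J=J_0\cup\{j\}$ are Cramer's rule,

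$$\Delta*u=M*{\rm adj}(M_{J_0})*u_{J_0}\qquad(\xi<\xi_0).$$

Hence $\Delta*\eta*u\in V_\lambda$ for every scalar $\eta\in C_c^\infty(0,\infty)$.

Now take any $\phi$ orthogonal to $V_\lambda$ and put $b(\xi)=\sum_j\int\phi_j(\xi')u_j(\xi'+\xi)\,d\xi'$. This function is continuous and compactly supported, and

$$(\Delta*b*\eta)(0)=(\phi,\Delta*\eta*u)=0 .$$

Thus $\Delta*b=0$ for $\xi<0$, and by (2) $b=0$ there. By continuity $(\phi,u)=b(0)=0$. Since $\phi$ was arbitrary, $u\in V_\lambda$.

For (c), let $F_\lambda$ be the prediction of the true input at $\lambda$. Since $\phi_\lambda$ annihilates $F_\lambda$,

$$(\phi_\lambda,F_{\lambda_0})=(\phi_\lambda,F_{\lambda_0}-F_\lambda)=(\lambda-\lambda_0)(\phi_{\lambda_0},s)+o(\lambda-\lambda_0).$$

The noise term $(\phi_\lambda,n)$ is smooth in $\lambda$. This gives the stated length, with $\sigma=(\phi,C\phi)^{1/2}/|(\phi,s)|$ at $\lambda_0$. It also gives the power of the one-sided test in (d).

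Among all $\phi$ orthogonal to $V$, the Cauchy–Schwarz inequality gives $\sigma\ge I^{-1/2}$. Equality holds for $\phi=C^{-1}(s-v)$, where $v$ is the minimiser in (3). By (a), the weights (4) are dense among these $\phi$, so the minimum can be approached.

For the bound in (d), choose a smooth, compactly supported $\eta$ such that $\|\partial_\lambda F+M*\eta\|$ is close to $\sqrt I$. Change the input by $w\varepsilon\eta$, treating quarks and antiquarks alike. Restore the momentum sum by changing the gluon below $x_0$, which does not affect the data. For small $\varepsilon$ the new input is admissible. Its prediction at $\lambda_0+w\varepsilon$ lies at a distance $|w|\varepsilon(\|\partial_\lambda F+M*\eta\|+o(1))$ from the truth. The Neyman–Pearson lemma for these two Gaussian hypotheses gives the bound. This last argument holds for any $x_1$. ∎

The best $\psi_J$ depend on the true PDFs and would be computed from a reference set such as HERAPDF2.0. A poor reference costs precision but cannot spoil the coverage. Part (b) uses only $D_JM=0$. It therefore extends to any observables which are convolutions of the inputs, including $F_L$, $xF_3$ and structure functions in massive heavy-quark schemes.

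It remains to show that a free gluon cannot absorb a change of $\alpha_s$ completely.

**Result 2.** *Let $x_1=1$. For almost every choice of $m\ge r+3$ scales, $M$ has rank $r$, and $I>0$ for every input whose leading-twist part does not vanish identically above $x_0$.*

*Proof.* Fix a large real $N$. The LO eigenvalues are $\gamma_k=\gamma_{qq},\gamma_+,\gamma_-$. By (P3) they are non-zero, the difference $\gamma_+-\gamma_{qq}$ is small and positive, and $\gamma_{qq}-\gamma_-$ is large. With $d_k=-\gamma_k/\beta_0$, the six numbers $d_k$ and $d_k+1$ are therefore distinct.

At any order, $a=0$ is a regular singular point of the evolution equation. There is thus a basis of solutions $a^{d_k}(e_k+o(1))$, where the $e_k$ are the LO eigenvectors. Each $e_k$ has a non-zero quark component, because $\gamma_{qg}\ne0$. The three corresponding structure functions behave as non-zero multiples of $a^{d_k}$ as $t\to\infty$, and their slopes as non-zero multiples of $a^{d_k+1}$.

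These six functions and $e^{-t}$ all decay at different rates, so they are linearly independent. They are also analytic in $t$. The determinant of any subset of them, evaluated at the same number of scales, is then non-zero for almost every choice of scales.

Form the square matrix whose columns are those of $M$, followed by the $t$-derivatives of its three leading-twist columns, at $r+3$ such scales. Its determinant $\Delta$ is regular and non-zero, so $M$ has rank $r$. The last three rows $B$ of its adjugate annihilate $M$, and hence $V$. They also give $B*s=\Delta*f$, where $f$ is the leading-twist input. If $I=0$, then $s\in V$ and $\Delta*f=0$ for $\xi<\xi_0$. By (2), $f$ vanishes there. ∎

With $r=4$, a power correction proportional to $1/Q^2$ cannot bias the interval, whatever its shape in $x$. For this source of bias, the variation of the $Q^2$ cut used in [1] is no longer needed.

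The dependence of the precision on the lever arm in $Q^2$ can be found explicitly. Take $r=3$ and $t_j=t_*+T\tau_j$, with at least four fixed values $\tau_j\in[0,1]$ and $t_*>t_0$. Let the errors be independent between scales, with a common covariance $C_1$.

Define row vectors by $v_0=c$ and $v_{k+1}=\partial_tv_k+v_k\gamma$, so that $\partial_t^k\tilde F=v_k\tilde f(t)$, where $\tilde f(t)$ denotes the evolved PDFs. Let $R$ have rows $v_0,v_1,v_2$ at $t_*$. Every prediction is annihilated at $t_*$ by the operator

$$W=\partial_t^3-\sum_{l=0}^2(v_3R^{-1})_l\,\partial_t^l .$$

The slope is not a prediction, and the signal for $\alpha_s$ is $G=Ws$.

**Result 3.** *Let $x_1=1$. For all but finitely many values of $a(t_*)$, as $T\to0$,*

$$I=\frac{\kappa\,T^6}{36}\,(G,C_1^{-1}G)+o(T^6),\qquad \kappa=\min_{p\ \text{monic cubic}}\ \sum_jp(\tau_j)^2 .\tag{5}$$

*At LO, if $\tilde F=\sum_k\tilde F_k$ is decomposed into the three eigenmodes,*

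$$\tilde G=-\beta_0a^4\sum_k\gamma_k\tilde F_k\prod_{l\ne k}(\beta_0+\gamma_l-\gamma_k).\tag{6}$$

*Proof.* The determinant of $R$ is a polynomial in $a$. By (P3) its lowest term is $-a^3\gamma_{qg}^2\gamma_{gq}$. The coefficient of $N^{-3}$ in its large-$N$ expansion is thus a non-zero polynomial in $a$. Away from the roots of this polynomial, $|\det R|\ge{\rm const}\,|N|^{-3}$ in a right half-plane. There $R^{-1}=O(|N|^3)$ up to logarithms.

The three functions $(u_0,u_1,u_2)=c\,E(t,t_*)R^{-1}$ generate the same predictions as $M$, and satisfy $\partial_t^ku_l(t_*)=\delta_{kl}$ for $k\le2$. Subtract a prediction from the slope by setting

$$\rho(t)=s(t)-\sum_lu_l(t)*\partial_t^ls(t_*).$$

Then $\rho$ and its first two derivatives vanish at $t_*$, and $\partial_t^3\rho(t_*)=G$. Up to logarithms, $\partial_t^3\tilde\rho=O(|N|^{-1})$ uniformly for $t_*\le t\le t_*+1$. Taylor's theorem, dominated convergence and Plancherel's theorem give

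$$T^{-3}\rho(t_j)\to\tau_j^3\,G/6\quad\text{in }L^2(0,\xi_0).$$

Similarly, the matrix $U_{jl}=l!\,T^{-l}u_l(t_j)$ tends to the Vandermonde matrix $\tau_j^l$. The error is $O(T)$ times a power of $|N|$.

Let $p$ be the minimising cubic. For smooth $\eta$, the columns of $U$ provide elements of $V$ which tend to $(\tau_j^3-p(\tau_j))\eta$. Letting $\eta$ approach $G/6$ shows that $\limsup I/T^6$ is at most the constant in (5).

For the opposite inequality, note that the vector $p(\tau_j)$ is orthogonal to all quadratics. It is therefore a fixed linear combination of the cofactor vectors of the Vandermonde matrix. The same combination of the cofactor vectors of $U$ annihilates $M$. Used as in (4) with one function $\psi\in C_c^\infty(0,\xi_0)$, it gives weights $\phi$ orthogonal to $V$, with $\phi_j\to p(\tau_j)\psi$. Since $\sum_jp(\tau_j)\tau_j^3=\kappa$,

$$\frac I{T^6}\ \ge\ \frac{(\phi,T^{-3}\rho)^2}{(\phi,C\phi)}\ \longrightarrow\ \frac{\kappa\,(\psi,G)^2}{36\,(\psi,C_1\psi)} .$$

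The supremum over $\psi$ completes the proof of (5).

At LO, $\tilde F_k\propto a^{d_k}$, so $W=(-\beta_0a)^3\prod_l(a\partial_a-d_l)$ and $\tilde s=a\sum_k\gamma_k\tilde F_k$. Applying $W$ to $\tilde s$ gives (6). ∎

This quantifies the weak constraint from inclusive data seen in [1]. With free PDFs, the first two $Q^2$ derivatives of $F_2$ are used up in fixing the inputs, and the remaining signal is of order $\alpha_s^4T^3$. In this limit, doubling $T$ is worth a factor of 64 in luminosity. For many evenly spaced scales $\kappa\simeq m/2800$. The largest possible value is $m/1024$, reached with repeated measurements at the Chebyshev points $\tau=0,\frac14,\frac34,1$, as in the theory of optimal design [14].

The position is different if the data stop below $x=1$, as the combined HERA data do. The next proof adapts the duality argument used for Runge approximation by non-local operators [15]. Vanishing Fisher information has been found in other inverse problems by Nickl and Paternain [16].

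**Result 4.** *Let $x_1<1$, with any finite number of scales. Then $V_\lambda=\mathcal H$, so $I=0$. Non-singlet inputs supported in any one interval above $x_1$ already give a dense set of predictions. Consequently:*

*(a) for any fixed $w$, no test of level $P$ for all admissible inputs excludes $\lambda_0+w\varepsilon$ with limiting probability above $P$;*

*(b) any finite set of error-free points or bins below $x_1$ is reproduced exactly, with admissible inputs, by every $\lambda$ in an interval around $\lambda_0$.*

*Proof.* Let the $\phi_j$ be distributions supported in $[\xi_1,\xi_0]$, which covers weights, points and bins. Suppose that they annihilate the predictions of all smooth non-singlet inputs supported in a given subinterval of $(0,\xi_1)$. It must be shown that they vanish.

The non-singlet kernels have transforms

$$K_j=c_{ns}(N,a(t_j))\,e^{g_j(N)},\qquad g_j=\int_{t_0}^{t_j}\gamma_{ns}\,dt .$$

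Put $\Psi(\xi)=\sum_j\int\phi_j(\xi')K_j(\xi'-\xi)\,d\xi'$. It vanishes on the chosen subinterval. The kernels are regular, so $\Psi$ is analytic for $\xi<\xi_1$ and vanishes on that whole half-line. It also vanishes for $\xi>\xi_0$, and so has compact support. With $\hat\phi_j=\int\phi_je^{N\xi}d\xi$, it follows that

$$\sum_j\hat\phi_j(N)\,c_{ns}(N,a(t_j))\,e^{g_j(N)}\quad\text{is entire}.\tag{7}$$

Set $g_0=0$. By (P2), every difference $g_j-g_k$ with $j\ne k$ has a pole at $N=0$, because the highest-loop term cannot be cancelled. Such exponentials are linearly independent over the functions meromorphic at $N=0$. To see this, take a shortest non-trivial relation, divide it by one of its terms and differentiate. The result is a shorter relation, so each of its terms vanishes. The ratio of two of the original terms is then constant, although it has an essential singularity.

Applied to (7), this independence gives $\hat\phi_j=0$ for all $j$. Density follows, and (a) is the bound of Result 1(d) with $I=0$.

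For (b), take the $n$ measurements to be linearly independent functionals. By the above, there are $n$ smooth non-singlet perturbations whose effects on them form an invertible matrix. The matrix stays invertible for $\lambda$ near $\lambda_0$. The change caused by $\lambda-\lambda_0$ can therefore be cancelled by a perturbation of size $O(|\lambda-\lambda_0|)$. Choose it with $\delta u=\delta\bar u=-\delta d=-\delta\bar d$. It then preserves the sum rules, and for small $|\lambda-\lambda_0|$ it preserves positivity. ∎

On a fixed grid of this kind, an error on $\alpha_s$ which keeps falling with luminosity must eventually come from the parametrisation. The size of the floor in (b) is not computed here, and it may be small.

The floor can be bounded from above if the region up to $x=1$ is covered by bins, however coarse. ZEUS has made such a measurement at high $Q^2$, with an integrated last bin [17]. Let $F_{jB}=\int_BF(\xi,t_j)\,d\xi$ for bins $B$ which partition $(0,\xi_0)$. If $F_2\ge0$, the sum rule $(\phi_\lambda,F)=0$ implies

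$$\sum_{j,B}\big(\min_B\phi_{\lambda,j}\big)F_{jB}\ \le\ 0\ \le\ \sum_{j,B}\big(\max_B\phi_{\lambda,j}\big)F_{jB}.\tag{8}$$

Both sides are linear in the measured bin contents. Testing each at level $P/2$ gives a confidence set with coverage at least $1-P$, with no interpolation or extrapolation. By the expansion in the proof of Result 1(c), its length near $\lambda_0$ is of order $\varepsilon$ plus the difference between the two sides of (8).

Finally, a power law can be recovered with no data at large $x$, provided that $Q^2$ is measured continuously. Take $r=3$, and let the data cover a rectangle $\mathcal R$ in $(\xi,t)$ with $\xi_1<\xi<\xi_0$. The noise has finite norm in the Sobolev space $H^{-2}(\mathcal R)$. Let $q$ be the upper $P$-quantile of this norm. Define $\mathcal C$ as the set of $\lambda$ for which some admissible input gives $\|\mu-F\|_{H^{-2}}\le q\varepsilon$. Its coverage is at least $1-P$ by construction.

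**Result 5.** *Let the true input be a finite sum of terms $x^{B-1}(1-x)^{C'}$ with $C'\ge3$, as in HERAPDF. Suppose that $\tilde f$ has a pole outside a countable set fixed by the theory, which holds for generic exponents $B$. Then for any rectangle there is a $\theta>0$ such that, within a fixed neighbourhood of $\lambda_0$, $\mathcal C$ has length $O(\varepsilon^\theta)$ in probability.*

*Proof.* Let $Lw$ be the determinant of the $4\times4$ matrix with rows $(v_k,\partial_t^kw)$, $k=0,\dots,3$. The operator $L$ annihilates every prediction. For a smooth function $\omega(t)$ supported inside the measured range, integration by parts gives

$$\mathcal L_\lambda[F]\equiv\int\omega\,LF\,dt=\int k_\lambda(t)*F(t)\,dt .$$

By (P1), the transform of $k_\lambda$ has poles only at integers, of order at most some $\nu$. Closing the inversion contour expresses $k_\lambda$, for ${\rm Re}\,\xi>0$, as a convergent sum of terms $e^{j\xi}$ with integer $j$, multiplied by polynomials of degree below $\nu$. Hence $\nabla^\nu k_\lambda=0$, where $\nabla g(\xi)=g(\xi+2\pi i)-g(\xi)$.

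Let $\lambda\in\mathcal C$, and let $\delta F$ be the difference between the corresponding prediction and the true one, $F_0$. Then $\delta F=O(\varepsilon)$ in $H^{-2}(\mathcal R)$, in probability. Positivity and the momentum sum rule bound the input as a measure on $[0,\xi_0]$. They therefore bound $\delta F(\cdot,t)$ in $H^{-1}$ for all $\xi<\xi_0$, including the unmeasured region.

Take a smooth cut-off $\zeta(\xi)$ which equals one up to a point just above $\xi_1$ and vanishes beyond a point $\xi_1'<\xi_0$. Put

$$\Gamma_\lambda=\mathcal L_\lambda[F_0],\qquad \Omega=\mathcal L_\lambda[\zeta\,\delta F].$$

The true input is regular, so $\Gamma_\lambda$ is holomorphic for ${\rm Re}\,\xi>0$. The function $\Omega$ is holomorphic for ${\rm Re}\,\xi>\xi_1'$, is uniformly bounded on compact sets there, and satisfies $\nabla^\nu\Omega=0$.

Since $\mathcal L_\lambda[F_0+\delta F]=0$, on the interval $(\xi_1',\xi_0)$ one has

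$$\Gamma_\lambda+\Omega=-\mathcal L_\lambda[(1-\zeta)\delta F].$$

The right-hand side involves only measured values of $\delta F$, and is $O(\varepsilon)$ in $H^{-3}$. All derivatives of the left-hand side are bounded on a compact subinterval. By interpolation it is $O(\varepsilon^{1/2})$ uniformly there. The two-constants theorem [18] bounds the logarithm of its modulus by the harmonic-measure average of these two bounds. It is therefore $O(\varepsilon^\theta)$, for some $\theta>0$, on any given compact subset of ${\rm Re}\,\xi>\xi_1'$.

Applying $\nabla^\nu$ removes $\Omega$. At a fixed point $\xi_*$,

$$(\lambda-\lambda_0)\,\nabla^\nu\Gamma'(\xi_*)+O\big((\lambda-\lambda_0)^2\big)=O(\varepsilon^\theta),$$

where $\Gamma'=\partial_\lambda\Gamma_\lambda|_{\lambda_0}=\mathcal L_{\lambda_0}[s]$. It remains to show that $\nabla^\nu\Gamma'\not\equiv0$.

Otherwise $\Gamma'=\sum_{l<\nu}\xi^lh_l(e^{-\xi})$, with each $h_l$ holomorphic in the punctured unit disc. A regular kernel grows at most exponentially along horizontal strips, so the $h_l$ have at most poles at the origin. The transform of $\Gamma'$ would then have poles only at integers.

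Take the exceptional set to consist of the integers and the zeros of the determinant $\Delta(N)$ in the proof of Result 2. Let $N_*$ be a pole of $\tilde f$ outside it. The leading Laurent coefficient of $\tilde F_0$ at $N_*$ is a non-zero solution $u(t)$, and the corresponding coefficient of $\tilde\Gamma'$ is $\int\omega\,L\,\partial_tu\,dt$. Up to a non-zero factor, $L\,\partial_tu$ is the Wronskian of $\partial_tu$ and the three entries of $M$. These four analytic functions are independent, because $\Delta(N_*)\ne0$. Thus $\omega$ can be chosen to make the integral non-zero, and $\tilde\Gamma'$ has a pole at $N_*$. This is a contradiction. ∎

The exponent $\theta$ given by this argument is not claimed to be optimal, and it may be small.

## 3. Conclusions

The determination of $\alpha_s$ from the proton structure function $F_2$ has been analysed with no parametrisation of the PDFs. When the data reach $x=1$, determinant sum rules contain all the PDF-independent information. They give confidence intervals with exact coverage and asymptotically optimal precision, even in the presence of an arbitrary $1/Q^2$ term. The correlation with the gluon never removes the information completely, but for a short lever arm the optimal error grows as $T^{-3}$.

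When data at finitely many scales stop below $x=1$, precision proportional to the experimental errors cannot be obtained without assumptions on the PDFs beyond positivity and the sum rules. A valid interval is still available from bins extending to $x=1$, and a power law follows from continuous coverage in $Q^2$.

These statements concern massless, fixed-order QCD with Gaussian errors. An application to the HERA cross sections would also require the treatment of $F_L$, $Z$ exchange and heavy-quark masses. No numerical improvement on the published values of $\alpha_s(M_Z^2)$ is claimed.
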